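\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\def\dd{\hbox{-}}
\newcommand{\step}[2]{\par\smallskip\noindent(#1) \emph{#2}\par\smallskip}

\title[Graphs with no hub]{Treewidth and induced subgraphs.\\ Graphs with no hub}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Chudnovsky, Hajebi, and Spirkl proved that a graph of large treewidth that is ($ISK_4$, wheel)-free, or has no cycle with a unique chord, contains a large complete graph, complete bipartite graph, subdivided wall, or line graph of a subdivided wall as an induced subgraph. Their proofs rest on a long decomposition theorem for each class. We give a short proof of both results that needs neither decomposition theorem. After elementary reductions, no vertex of such a graph has five neighbors on a cycle avoiding it. A smallest subdivided wall then induces a graph of bounded degree, and Korhonen's theorem applies.
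\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. A {\em tree decomposition} of a graph $G$ assigns to each node of a tree a subset of $V(G)$, called a {\em bag}, so that adjacent vertices share a bag and the bags containing any given vertex form a non-empty subtree. The {\em treewidth} $\tw(G)$ is the least $k$ for which this can be done with bags of size at most $k+1$. Robertson and Seymour showed that walls are the unavoidable subgraphs of graphs of large treewidth.

\begin{lemma}[\cite{RS}]\label{grid}
For every $n$, every graph of sufficiently large treewidth has a subgraph that is a subdivision of the $(n\times n)$-wall.
\end{lemma}

For induced subgraphs there are more obstructions. A graph is {\em $t$-clean} if none of its induced subgraphs is $K_t$, $K_{t,t}$, a subdivision of the $(t\times t)$-wall, or the line graph of such a subdivision. Following \cite{VI}, a hereditary class is {\em special} if, for every $t$, its $t$-clean members have bounded treewidth. The class of all graphs is not special \cite{ST}, but Korhonen settled the case of bounded degree.

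\begin{lemma}[\cite{Korhonen}]\label{degree}
For all $t$ and $\Delta$, the $t$-clean graphs of maximum degree at most $\Delta$ have bounded treewidth.
\end{lemma}

An {\em $ISK_4$} is an induced subdivision of $K_4$, and a {\em wheel} is a hole together with a further vertex that has at least three neighbors in it. Abrishami, Chudnovsky, Hajebi, and Spirkl \cite{VI} proved that two classes of unbounded degree are special: the ($ISK_4$, wheel)-free graphs, and the {\em unique-chord-free} graphs, in which no cycle has exactly one chord. They start from the decomposition theorems of L\'ev\^eque, Maffray, and Trotignon \cite{LMT} and of Trotignon and Vu\v{s}kovi\'c \cite{TV}. Both of these have long proofs, which analyze attachments to line graphs in one case, and to the Petersen graph, the Heawood graph, and a series of related configurations in the other. The argument in \cite{VI} also uses Lemma~\ref{grid}, an extension of Lemma~\ref{degree} from \cite{V}, and several results on rankwidth and cliquewidth.

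We reprove both results, as Theorems~\ref{main1} and~\ref{main2}, assuming only Lemmas~\ref{grid} and~\ref{degree} and textbook facts. Call a vertex $v$ of $G$ a {\em hub} if it has at least five neighbors in some cycle of $G\setminus v$, where the cycle may have chords. (Excluding such subgraphs has been studied in connection with coloring; see \cite{Aboulker}.) Graphs with no hub can have arbitrarily large degree, but we show that they form a special class. Each of the two classes reduces to this one. No 2-cutsets, basic classes, or other width parameters are involved. The few short structural lemmas that we take from earlier work are credited and proved where they appear.

Section~\ref{sec:hubs} deals with graphs with no hub. Sections~\ref{sec:isk4} and~\ref{sec:chord} treat the two classes, and are independent of each other.

\subsection{Definitions}
A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. Paths and cycles need not be induced, and we often identify them with their vertex sets. The interior of a path $P$ is denoted by $P^*$, and its subpath from $x$ to $y$ by $x\dd P\dd y$. An {\em arc} of a cycle is a subpath of it. A {\em chord} of a path or cycle is an edge not belonging to it that joins two of its vertices. Two chords of a cycle {\em cross} if their four ends are distinct and alternate around the cycle. A {\em hole} is a chordless cycle with at least four vertices. For disjoint sets $F$ and $Z$, we write $N_Z(F)$ for the set of vertices of $Z$ with a neighbor in $F$. A {\em biclique} is a pair $(A,B)$ of disjoint vertex sets, its {\em sides}, with every vertex of $A$ adjacent to every vertex of $B$. Its {\em edges} are those between $A$ and $B$.

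A {\em clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph. In a tree decomposition every clique lies in a bag, so tree decompositions can be glued along cliques. Hence a minimal induced subgraph of $G$ with treewidth $\tw(G)$ has no clique cutset. To prove that a hereditary class is special, we may therefore restrict ourselves to graphs with no clique cutset.

\section{Hubs and treewidth}\label{sec:hubs}

For $n\geq 3$, let $Q_n$ be the plane graph obtained from the wall with $n$ rows of $n$ bricks by suppressing all vertices of degree two. It is 3-connected, and its treewidth tends to infinity with $n$. The {\em bricks} are its bounded faces, and each has at most six edges. The $j$th brick of row $i$ is denoted by $(i,j)$ and lies in {\em column} $j$. Consecutive bricks in a row or column share an edge, and the first and last share an edge with the outer face. Two bricks with a common vertex differ by at most one in each coordinate. We use the same terms for a subdivision of $Q_n$, and call the paths replacing the edges of $Q_n$ its {\em branches}.

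\begin{lemma}\label{wall}
Let $G$ be a graph with no hub. Let $W$ be a subgraph of $G$ that is a subdivision of $Q_n$, with as few vertices as possible. Then $G[V(W)]$ has maximum degree at most $728$.
\end{lemma}

\begin{proof}
Fix $v\in W$. By minimality, every branch is an induced path of $G$. Since $Q_n$ is 3-connected, every branch avoiding $v$ lies in a cycle of $W\setminus v$. Thus $v$ has at most four neighbors in each branch.

A {\em rectangle} is a set of bricks $R=I\times J$, where $I$ and $J$ are intervals of size at least two. We claim that the branches of the bricks of $R$ are covered by eight cycles that use no other branches. A {\em comb} of $R$ consists of its first or last column together with all its odd rows or all its even rows, or the same with rows and columns interchanged. There are at most eight combs. A comb is connected in the dual graph, and so is the set of all other faces. By planar duality, the branches between these two sets form a cycle.

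Now consider a branch between faces $f\in R$ and $g$. We need a comb that contains $f$ but not $g$. If $g\notin R$, any comb containing $f$ will do. Otherwise, by symmetry, $f$ and $g$ lie in consecutive rows. Take the rows with the parity of the row of $f$, together with a first or last column not containing $g$. This proves the claim.

Let $(i,j)$ be a brick containing $v$. Consider the four sets of bricks $(i',j')$ given by
\[
i'\leq i-2,\qquad i'\geq i+2,\qquad j'\leq j-2,\qquad j'\geq j+2.
\]
No brick in these sets contains $v$. Those sets that are rectangles each contain at most $8\cdot 4$ neighbors of $v$ by the claim, and they include every brick with $|i'-i|\geq 3$ or $|j'-j|\geq 3$. At most $25$ bricks remain. So $v$ has at most $4\cdot 8\cdot 4+25\cdot 6\cdot 4=728$ neighbors in $W$.
\end{proof}

\begin{theorem}\label{nohub}
The class of graphs with no hub is special.
\end{theorem}

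\begin{proof}
Given $t$, use Lemma~\ref{degree} to choose $n$ so that every $t$-clean graph of maximum degree at most $728$ has treewidth less than $\tw(Q_n)$. By Lemma~\ref{wall}, a $t$-clean graph with no hub has no subdivision of $Q_n$ as a subgraph. Lemma~\ref{grid} now bounds its treewidth.
\end{proof}

\section{Hubs in ($ISK_4$, wheel)-free graphs}\label{sec:isk4}

A {\em subdivided wheel} is the union of a cycle (the {\em rim}) and at least three paths (the {\em spokes}) from a further vertex (the {\em center}) to the rim, where the spokes share only the center and meet the rim only in their last vertices. As noted in \cite{LMT}, an ($ISK_4$, wheel)-free graph has no induced subdivided wheel. Indeed, if three spokes are single edges, the rim and center induce a wheel or $K_4$. Otherwise we can delete interiors of spokes until three spokes remain, obtaining an $ISK_4$.

The next lemma is known; see \cite{DRTV} for (i) and \cite{LMT} for (ii).

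\begin{lemma}\label{small}
Let $G$ be an ($ISK_4$, wheel)-free graph with no clique cutset. Then:
\begin{enumerate}[\rm(i)]
\item every two adjacent vertices have at most one common neighbor; and
\item $G$ is complete bipartite or $K_{3,3}$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that adjacent vertices $u,v$ have two common neighbors $a,b$. Take an induced path from $a$ to $b$ in $G\setminus\{u,v\}$, and let $P$ be its shortest initial subpath such that $u$ and $v$ both have neighbors in $P\setminus a$. By symmetry, the neighbors of $v$ in $P$ are exactly the two ends. Then $P\cup\{v\}$ is a chordless cycle containing three neighbors of $u$, a contradiction. This proves (i).

For (ii), suppose that $A\cup B$ is a maximal induced complete bipartite subgraph with sides of size at least three, and that $A\cup B\neq V(G)$. Since there is no clique cutset, some path with interior outside $A\cup B$ joins two non-adjacent vertices of $A\cup B$. Let $P$ be a shortest such path, say with ends $a,a'\in A$.

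We claim that some $a''\in A$ and some $b\in B$ have no neighbor in $P^*$. If $P^*$ is a single vertex, then it has no neighbor in $B$ by (i), and so it has a non-neighbor in $A$ by maximality. Otherwise, the minimality of $P$ implies that for any two vertices of the same side with neighbors in $P^*$, one is adjacent only to the first vertex of $P^*$ and the other only to the last. So at most two vertices of each side have neighbors in $P^*$, and the claim follows.

Let $b'\in B\setminus\{b\}$. It has the two neighbors $a,a'$ in the hole $P\cup\{b\}$, and hence none in $P^*$. Now $P\cup\{a'',b,b'\}$ is an $ISK_4$, a contradiction.
\end{proof}

We next describe how a connected set attaches to a hole. The proof adapts the folklore analysis of minimal connected sets with three neighbors (see \cite{V}).

\begin{lemma}\label{attach}
Let $Z$ be a hole in an ($ISK_4$, wheel, $K_{3,3}$)-free graph $G$, and let $F\subseteq V(G)\setminus Z$ be connected with $|N_Z(F)|\geq 3$. Then there are $x,y\in F$ such that $N_Z(x)$ and $N_Z(y)$ are disjoint edges of $Z$.
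\end{lemma}

\begin{proof}
We may assume that $F$ is minimal. Every vertex of $F$ has at most two neighbors in $Z$, so $|F|\geq 2$. Call $x\in F$ a {\em tip} if $F\setminus x$ is connected. For every tip $x$ we have $|N_Z(F\setminus x)|\leq 2$, so $x$ has a {\em private} neighbor in $Z$, that is, one with no other neighbor in $F$.

Suppose that there are three tips $x,y,z$, with private neighbors $p,q,r$. Then $N_Z(F\setminus x)=\{q,r\}$, and similarly for $y$ and $z$, so the only edges between $F$ and $Z$ are $xp,yq,zr$. Since $Z$ is a hole, we may assume that $q$ and $r$ are non-adjacent. Let $P$ be an induced path from $x$ to $y$ in $F\setminus z$, and let $R$ be a shortest path in $F$ from $z$ to a vertex $z'$ with a neighbor in $P$. If $z'$ has only one neighbor in $P$, then $Z\cup P\cup R$ is an $ISK_4$. Otherwise, $P$, $R$, and the arc of $Z$ from $q$ through $p$ to $r$ induce a subdivided wheel with center $z'$. Both are impossible.

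So $F$ has only two tips $x,y$, and is therefore an induced path from $x$ to $y$. Let $p,q$ be private neighbors of $x,y$. If $N_Z(F)=\{p,q,r\}$, then $Z\cup F$ is a subdivided wheel with center $r$, whose rim consists of $F$ and the arc from $p$ to $q$ avoiding $r$. Hence $|N_Z(F)|\geq 4$. Each of $x$, $F\setminus x$, $y$, $F\setminus y$ has at most two neighbors in $Z$. It follows that $N_Z(x)=\{p,p'\}$ and $N_Z(y)=\{q,q'\}$ are disjoint pairs and that $N_Z(F^*)=\emptyset$.

By symmetry, it remains to show that $p$ and $p'$ are adjacent. Suppose not. If $q,q'$ lie in the same arc between $p$ and $p'$, then this arc and $F$ form an $ISK_4$. Otherwise $Z\cup F$ is a subdivision of $K_{3,3}$. Since $G$ is $K_{3,3}$-free, some edge is subdivided, and deleting the vertices that subdivide it leaves an $ISK_4$, a contradiction.
\end{proof}

\begin{lemma}\label{isk4hub}
An ($ISK_4$, wheel, $K_{3,3}$)-free graph $G$ with no clique cutset has no hub.
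\end{lemma}

\begin{proof}
Suppose that $v$ has at least five neighbors in a cycle $C$ of $G\setminus v$. By Lemma~\ref{small}(i), $N(v)$ induces a graph of maximum degree at most one. So $C$ has an arc $S$ with non-adjacent ends $a,b\in N(v)$ and with no neighbor of $v$ in $S^*$. For the same reason, among the three or more neighbors of $v$ in $C\setminus S$ there is one, say $c$, adjacent to neither $a$ nor $b$. Let $Z\subseteq S\cup\{v\}$ be a hole containing $a\dd v\dd b$.

Let $F$ be a maximal connected subset of $V(G)\setminus Z$ with $c\in F$ and $|N_Z(F)|\leq 2$. The path $C\setminus S$ contains $c$ and has the neighbors $a,v,b$ in $Z$, so some vertex $z\notin F\cup Z$ has a neighbor in $F$. For every such $z$, Lemma~\ref{attach} applies to $F\cup\{z\}$. The two vertices it provides cannot both lie in $F$, so one of them is $z$. Since $v\in N_Z(F)$, we conclude, up to symmetry between $a$ and $b$, that $N_Z(F)=N_Z(a')=\{v,a\}$ for some $a'\in F$, and that every such $z$ has two neighbors in $Z\setminus\{v,a\}$.

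The clique $\{v,a,a'\}$ contains neither $c$ nor $b$, so some path from $c$ to $b$ avoids it. Let $P$ be the part of this path from $c$ to its first vertex $z$ outside $F$. Then $z\notin Z$, and so $|N_Z(P)|\geq 3$. By Lemma~\ref{attach}, some vertex of $P\setminus z\subseteq F\setminus a'$ has two neighbors in $Z$. These must be $v$ and $a$, contrary to Lemma~\ref{small}(i).
\end{proof}

\begin{theorem}\label{main1}
The ($ISK_4$, wheel)-free graphs form a special class.
\end{theorem}

\begin{proof}
Let $G$ be a $t$-clean ($ISK_4$, wheel)-free graph with no clique cutset. If $G$ is complete bipartite, then $\tw(G)<t$. Otherwise $G$ has no hub by Lemmas~\ref{small} and~\ref{isk4hub}, and Theorem~\ref{nohub} applies.
\end{proof}

\section{Hubs and bicliques in unique-chord-free graphs}\label{sec:chord}

We first exclude hubs when the girth is at least five, and then deal with short cycles. We need two easy observations; compare \cite{McKee} and \cite{TV}, respectively.

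\begin{lemma}\label{easy}
In a unique-chord-free graph:
\begin{enumerate}[\rm(i)]
\item every chord of a cycle is crossed by another chord; and
\item no vertex has three neighbors in an induced path.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a chord $xy$ is not crossed. Within the vertex set of each of the two arcs from $x$ to $y$, take a shortest path from $x$ to $y$ other than the edge $xy$. These paths form a cycle whose only chord is $xy$. For (ii), a minimal subpath containing three neighbors of a vertex forms, with that vertex, a cycle with exactly one chord.
\end{proof}

\begin{lemma}\label{chordhub}
Let $G$ be a unique-chord-free graph with no cycle of length three or four. Then every vertex $v$ has at most three neighbors in each cycle of $G\setminus v$. In particular, $G$ has no hub.
\end{lemma}

\begin{proof}
Suppose not, and let $C$ be a shortest cycle of $G\setminus v$ containing at least four neighbors of $v$. Call these neighbors {\em terminals}, and denote them by $u_1,\dots,u_m$ in cyclic order, with indices modulo $m$. No two terminals are adjacent or have a common neighbor in $C$. The {\em sector} $S_i$ is the arc from $u_i$ to $u_{i+1}$ containing no other terminal. By minimality, every sector is an induced path.

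\step{1}{No chord of $C$ has a terminal as an end, and there is at most one chord between any two sectors.}

Consider distinct sectors $S$, from $a$ to $b$, and $S'$, from $c$ to $d$, where $a,b,c,d$ occur in this order in one of the two directions around $C$. We may assume that $a\neq d$, but we allow $b=c$. Suppose that two chords $pq,p'q'$ with $p,p'\in S$ and $q,q'\in S'$ cross. Replacing $p\dd S\dd p'$ and $q\dd S'\dd q'$ by these chords gives a cycle through all the terminals. By minimality, $pp'$ and $qq'$ are edges, and we have a cycle of length four, a contradiction.

Hence the chords between $S$ and $S'$ can be listed as $p_1q_1,p_2q_2,\dots$, where $b,p_1,p_2,\dots$ occur in order on $S$ and $c,q_1,q_2,\dots$ occur in order on $S'$, possibly with repetitions. Moreover,
\begin{equation}\tag{$*$}
\text{if the chord $p_2q_2$ exists, then $p_2=a$ or $q_2=d$.}
\end{equation}
Otherwise the edge $p_2q_2$ and the paths $p_2\dd S\dd b$ and $c\dd S'\dd q_2$, together with $b\dd v\dd c$ if $b\neq c$, form a cycle whose only chord is $p_1q_1$.

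By $(*)$, it suffices to prove the first assertion of (1). Suppose that a chord joins a terminal $b$ to a vertex of a sector $S'$; then $b\notin S'$. Since $m\geq 4$, some sector $S$ with end $b$ is disjoint from $S'$. In the notation above, $p_1=b$, and so $q_1$ is not a terminal. By Lemma~\ref{easy}(ii), the path $a\dd S\dd b\dd q_1\dd S'\dd c$ has a chord. Therefore $p_2q_2$ exists and $q_2=q_1$. Now $(*)$ gives $p_2=a$, and $q_1$ is a common neighbor of $a$ and $b$, a contradiction. This proves (1).

\smallskip
By (1) and Lemma~\ref{easy}(ii), there is exactly one chord $e_i$ between $S_{i-1}$ and $S_i$, and it joins their interiors. Using $e_i$ to bypass $u_i$ gives a shorter cycle with $m-1$ terminals, so $m=4$. Besides $e_1,\dots,e_4$, the cycle $C$ has at most one chord between $S_1$ and $S_3$, at most one between $S_2$ and $S_4$, and no others.

\step{2}{No two of $e_1,\dots,e_4$ cross.}

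Otherwise, by symmetry, $e_2=xp$ and $e_3=qy$, where $x\in S_1^*$, $y\in S_3^*$, and $u_2,q,p,u_3$ are distinct and occur in this order on $S_2$. By Lemma~\ref{easy}(ii), each of the two paths
\[
u_1\dd S_1\dd u_2\dd S_2\dd q\dd y\dd S_3\dd u_j\qquad (j=3,4)
\]
has a chord. In both cases it can only be the chord of $C$ between $S_1$ and $S_3$. Its end in $S_3$ lies on both paths, and so it is $y$. By symmetry, its other end is $x$. Since there is no cycle of length four, $p$ and $q$ are non-adjacent. But then $xy$ is the only chord of the cycle
\[
x\dd S_1\dd u_2\dd S_2\dd q\dd y\dd S_3\dd u_3\dd S_2\dd p\dd x,
\]
a contradiction. This proves (2).

\smallskip
By (2) and Lemma~\ref{easy}(i), $C$ has a fifth chord $f$, say between $S_1$ and $S_3$. If $f$ crossed both $e_1$ and $e_2$, then the ends of $e_2,f,e_1$ would occur in this order from $u_1$ along $S_1$, and $e_1$ would cross $e_2$. So we may assume that $f$ does not cross $e_2$. Then $e_2$ is a chord of the cycle formed by $f$ and the arc between its ends through $u_2$ and $u_3$. The only other possible chord of this cycle is $e_3$, which does not cross $e_2$. This contradicts Lemma~\ref{easy}(i).
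\end{proof}

The next lemma and its proof are due to Trotignon and Vu\v{s}kovi\'c \cite{TV}.

\begin{lemma}\label{short}
Let $G$ be a unique-chord-free graph.
\begin{enumerate}[\rm(i)]
\item If $G$ has no clique cutset, then $G$ is complete or triangle-free.
\item If $G$ is triangle-free and has a cycle of length four, then there are a partition $(X,Y)$ of $V(G)$ and a biclique $(A,B)$ with $A\subseteq X$, $B\subseteq Y$, and $|A|,|B|\geq 2$, whose edges are the only edges between $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $K\neq V(G)$ is a maximal clique of size at least three. Since there is no clique cutset, some path $P$ with non-empty interior outside $K$ joins two vertices $a,b\in K$. Choose $P$ shortest. Some $c\in K$ has no neighbor in $P^*$, by the maximality of $K$ if $|P^*|=1$, and by the minimality of $P$ otherwise. Then $ab$ is the only chord of $c\dd a\dd P\dd b\dd c$, a contradiction.

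For (ii), let $(A,B)$ be a maximal biclique with $|A|,|B|\geq 2$. Both sides are stable. It suffices to show that every path from $A$ to $B$ uses an edge of this biclique. Suppose not, and let $P=a\dd x\dd\cdots\dd y\dd b$ be a shortest counterexample, with $a\in A$ and $b\in B$. Then $P^*$ is disjoint from $A\cup B$, and $x\neq y$ since there is no triangle. In $P^*$, only $x$ has a neighbor in $A$ and only $y$ has a neighbor in $B$. By maximality, $x$ has a non-neighbor $a'\in A$ and $y$ has a non-neighbor $b'\in B$. Then $ab$ is the only chord of $a\dd P\dd b\dd a'\dd b'\dd a$, a contradiction.
\end{proof}

A {\em weight function} on $G$ is a map $w:V(G)\to[0,1]$ with total weight $1$. A set of vertices or of edges is {\em $w$-balanced} if after its deletion every component has weight at most $1/2$. We use two standard facts (see \cite{Cygan,HW}). If $\tw(G)<k$, then for every $w$ there is a $w$-balanced set of at most $k$ vertices. Conversely, if for every $w$ there is a $w$-balanced set of at most $s$ vertices, then $\tw(G)\leq 2s$.

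In the final proof, moving the weight of one side of a cut to a single vertex is a device from the central bag method (see \cite{V}), and keeping the small side of each biclique is in the spirit of Gurski and Wanke \cite{GW}.

\begin{theorem}\label{main2}
The unique-chord-free graphs form a special class.
\end{theorem}

\begin{proof}
Let $G$ be a $t$-clean unique-chord-free graph with no clique cutset. If $G$ is complete, then $\tw(G)<t$, so by Lemma~\ref{short}(i) we may assume that $G$ is triangle-free. By Theorem~\ref{nohub}, there is $k=k(t)\geq 1$ such that every $t$-clean graph with no hub has treewidth less than $k$. We prove that $\tw(G)\leq 2kt$.

\step{1}{Let $H$ be an induced subgraph of $G$, and let $w$ be a weight function on $H$ with all values at most $1/2$. Then there are at most $k$ bicliques of $H$ whose edges form a $w$-balanced set.}

We use induction on $|V(H)|$. If $H$ has no cycle of length four, then $\tw(H)<k$ by Lemma~\ref{chordhub}. In this case take the bicliques $(\{x\},N_H(x))$, where $x$ ranges over a $w$-balanced set of at most $k$ vertices.

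Otherwise, apply Lemma~\ref{short}(ii) to $H$ to obtain $X,Y,A,B$. By symmetry, $w(Y)\leq 1/2$. Choose $b\in B$, let $H'=H[X\cup\{b\}]$, and obtain $w'$ from $w$ by moving all the weight of $Y$ to $b$. By induction, the edges of at most $k$ bicliques of $H'$ form a $w'$-balanced set. Replace $b$ by $B$ wherever it occurs in these bicliques. Since $N_{H'}(b)=A$, this gives bicliques of $H$. Delete the edges of the respective bicliques from $H$ and $H'$, and consider the map that fixes $X$ and sends $Y$ to $b$. It takes each remaining edge of $H$ to a remaining edge of $H'$ or to the vertex $b$. So each resulting component of $H$ is mapped into one of $H'$, and thus has weight at most $1/2$. This proves (1).

\smallskip
Now let $w$ be any weight function on $G$. A vertex of weight more than $1/2$ forms a $w$-balanced set by itself. If there is no such vertex, apply (1) to $G$. Since $G$ is triangle-free and $K_{t,t}$-free, each of the bicliques has a side with fewer than $t$ vertices. The union of these sides meets every edge of the bicliques, so it is a $w$-balanced set of at most $kt$ vertices. Hence $\tw(G)\leq 2kt$.
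\end{proof}

\end{document}
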